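\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\df}{\,\mathrm{d}}
\newcommand{\dimH}{\dim_{\mathcal H}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A pinned Mattila--Sj\"olin theorem for simplices]{A pinned Mattila--Sj\"olin theorem for $k$-simplices above dimension $(d+k)/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $2\le k<d$. We prove that the congruence classes of $k$-simplices with vertices in a compact set $E\subset\R^d$ form a set with nonempty interior as soon as $\dimH(E)>\frac{d+k}{2}$, and that one vertex may be held fixed. For $k\ge3$ the previous threshold, due to Palsson and Romero Acosta, was never smaller than $d-\frac1{k-1}$. The theorem holds for every nondegenerate quadratic form. In that generality the threshold is within $\frac12$ of optimal for all $k$ and $d$, and it is optimal for triangles in even dimensions. The main tool is a Marstrand-type slicing theorem that holds for every radius rather than almost every radius.
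\end{abstract}
\maketitle

\section{Introduction}

Falconer \cite{Falconer} showed that a compact set $E\subset\R^d$, $d\geq 2$, with $\dimH(E)>\frac{d+1}{2}$ determines a set of distances of positive Lebesgue measure, and that no threshold below $\frac d2$ is possible. A proof that $\frac d2$ suffices was recently announced in \cite{OpenAI}.

It is more demanding to ask for an interval of distances. Mattila and Sj\"olin \cite{MS} obtained one when $\dimH(E)>\frac{d+1}{2}$, and Greenleaf, Iosevich and Taylor \cite{GIT1} extended their theorem to general two-point configurations. Peres and Schlag \cite{PS} proved that the distances from a single point $x$ to $E$ already contain an interval, unless $x$ belongs to a set of dimension at most $d+2-\dimH(E)$. See \cite{BFOP,BOP,GPPP} for recent work on such pinned problems.

This paper concerns the corresponding questions for simplices. Write
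\[
\Delta_k^{x_0}(E)=\big\{(|x_i-x_j|)_{0\le i<j\le k}:\ x_1,\dots,x_k\in E\big\}\subset\R^{\frac{k(k+1)}2}
\]
for the set of congruence classes of $k$-simplices pinned at $x_0$, and put $\Delta_k(E)=\bigcup_{x_0\in E}\Delta_k^{x_0}(E)$. Following earlier work such as \cite{EHI,GILP}, Iosevich, Pham, Pham and Shen \cite{IPPS} showed that $\Delta_k^x(E)$ has positive measure for some $x\in E$ if $\dimH(E)>\frac{d+k}2$. Borges, Ou and Pasquariello \cite{BOP} lowered this to $\frac{d^2+dk+k}{2d+1}$, and Pham, Shen and Xue \cite{PSX} reached $d-1$ when $k=d-1$.

The known thresholds for nonempty interior are much larger. For triangles in dimension $d\ge4$, Palsson and Romero Acosta \cite{PR1} obtained $\frac{2d}3+1$, and a second proof was given in \cite{GIT3}. Using ideas of Iosevich and Magyar \cite{IM}, Palsson and Romero Acosta \cite{PR2} then treated all $2\le k<d$. Their hypothesis can be written as
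\begin{equation}\label{eq:old}
\dimH(E)>d-\min\Big\{\frac{d-k}{4k},\ \frac1{k-1}\Big\}.
\end{equation}
Our main result replaces the minimum in \eqref{eq:old} by $\frac{d-k}2$ and allows a pin.

\begin{thm}\label{thm:main}
Let $2\le k<d$ and let $E\subset\R^d$ be a compact set with
\[
\dimH(E)>\frac{d+k}{2}.
\]
Then $\Delta_k(E)$ has nonempty interior. Moreover, $\Delta_k^x(E)$ has nonempty interior for all $x\in\R^d$ outside a set of Hausdorff dimension at most $d+2-\dimH(E)$, and in particular for some $x\in E$.
\end{thm}

Thus the positive measure conclusion of \cite{IPPS} can be upgraded to nonempty interior with no change in the hypothesis. For $k=1$ the expression $\frac{d+k}{2}$ is the threshold of Mattila and Sj\"olin. For tetrahedra in $\R^9$ it equals $6$, whereas \eqref{eq:old} gives $8.5$.

We prove a more general statement. Let $Q$ be a nondegenerate real quadratic form on $\R^d$, of any signature, and put
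\[
\Delta_Q(E_0,\dots,E_k)=\big\{(Q(x_i-x_j))_{0\le i<j\le k}:\ x_i\in E_i\big\}.
\]

\begin{thm}\label{thm:general}
Let $1\le k<d$ and let $E_0,\dots,E_k\subset\R^d$ be compact. Consider the inequalities
\begin{equation}\label{eq:hyp}
\dimH(E_i)+\dimH(E_j)>d+1+i .
\end{equation}
\begin{itemize}
\item[(i)] If \eqref{eq:hyp} holds for $0\le i<j\le k$, then $\Delta_Q(E_0,\dots,E_k)$ has nonempty interior.
\item[(ii)] If \eqref{eq:hyp} holds for $1\le i<j\le k$, then $\Delta_Q(\{x\},E_1,\dots,E_k)$ has nonempty interior for all $x\in\R^d$ outside a set of Hausdorff dimension at most $d+2-\min_{i\ge1}\dimH(E_i)$.
\end{itemize}
\end{thm}

Theorem \ref{thm:main} is the case $Q(x)=|x|^2$, $E_i=E$, after taking square roots of the coordinates.

\subsection{Sharpness:} The next proposition limits what can be gained in Theorem \ref{thm:general}.

\begin{prop}\label{prop:sharp}
Let $2\le k<d$ and let $Q$ have signature $(p,q)$.
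\begin{itemize}
\item[(a)] If $|p-q|\le k$, there is a compact set $E$ of dimension $\frac{d+k-1}2$ such that $\Delta_Q(E,\dots,E)$ has empty interior.
\item[(b)] If $k=2$ and $p=q+2$, there is such a set of dimension $\frac{d+2}2$.
\item[(c)] If $Q$ is Euclidean and $k\ge4$, there are compact sets $E_1,\dots,E_k$, each of dimension at least $\frac d2+\frac{k-7}4$, such that $\Delta_Q(E_0,E_1,\dots,E_k)$ has measure zero for every $E_0$.
\end{itemize}
\end{prop}

So an argument that ignores the signature cannot lower $\frac{d+k}2$ by more than $\frac12$, and cannot lower it at all for triangles in even dimensions. If the vertices come from different sets, a term linear in $k$ is necessary even in Euclidean space.

We do not determine the optimal threshold for a single set in Euclidean space. By Falconer's example and the set $A$ in Section \ref{sec:sharp}, it lies between $\max\{\frac d2,k-\frac12\}$ and $\frac{d+k}2$.

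\subsection{Overview of result:} We choose the vertices one at a time. After choosing a vertex, we replace each remaining set by its intersection with a sphere centered at that vertex. This resembles the way cliques are found in pseudorandom graphs by passing to neighborhoods; see \cite{KS}.

\begin{itemize}
\item {\bf Step 1:} We show that at each stage there are points where the distance function satisfies a curvature condition.

\item {\bf Step 2:} We show that for \emph{every} choice of radii in an open set, the next vertex can be chosen so that each remaining set loses only one dimension, up to an arbitrarily small error. This rests on Lemma \ref{lem:slice}, the main new ingredient. Slicing theorems go back to Marstrand \cite{Marstrand}, and nonlinear versions appear in \cite{Orponen,IL,GPPP}. The closest to ours is that of Greenleaf, Palsson, Pham and Psaromiligkos \cite{GPPP}. For a set of dimension $b$ in $\R^d$ and centers in a set of dimension $a>d+1-b$, it gives slices of dimension almost $a+b-d-1$ for a positive measure set of radii. Under the same hypothesis we obtain dimension $b-1$, with no exceptional radii.

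\item {\bf Step 3:} We iterate, and assemble the resulting open sets with the Baire category theorem. Because of this, we never have to estimate the density of a measure on the set of simplices.
\end{itemize}

\section{Proof of Theorem \ref{thm:general}}

Balls are closed, $\|\mu\|$ is the total mass of $\mu$, and a dyadic number is an integer power of $2$. An \emph{$a$-Frostman measure} is a nonzero compactly supported Borel measure with $\mu(B(x,r))\le r^a$ for all $x$ and $r$. Every Borel set of dimension greater than $a$ contains the support of such a measure \cite{Mattila}. Every nonempty relatively open subset of the support has dimension at least $a$. The bilinear form of $Q$ is written $\langle\cdot,\cdot\rangle$, and $\perp$ refers to this form.

\subsection{Step 1:} Call a tuple $P=(p_0,\dots,p_{j-1})$ of points of $\R^d$ \emph{nondegenerate} if the Gram matrix $(\langle p_l-p_0,p_{l'}-p_0\rangle)_{1\le l,l'<j}$ is invertible. Tuples with at most one point are nondegenerate. By polarization, nondegeneracy depends only on the numbers $Q(p_l-p_{l'})$.

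For nondegenerate $P$, a \emph{$P$-sphere} is a nonempty set
\[
S=\{y\in\R^d:\ Q(y-p_l)=c_l\ \text{ for } 0\le l<j\}
\]
such that $(P,y)$ is nondegenerate for one, and hence every, $y\in S$. The vectors $y-p_l$ are then linearly independent, so $S$ is a smooth manifold of dimension $d-j$. For $j=0$ the only $P$-sphere is $\R^d$.

A smooth real function $\phi(x,y)$ has \emph{rank at least $\rho$} at a point if, at that point, $d_x\phi\ne0$, $d_y\phi\ne0$, and the bilinear form $\partial_x\partial_y\phi$ has rank at least $\rho$ on $\ker d_x\phi\times\ker d_y\phi$. This is an open condition. It is invariant under separate changes of variables in $x$ and $y$, so it makes sense on products of manifolds.

\begin{lem}\label{lem:nondeg}
Let $P$ be a nondegenerate $j$-tuple, $n=d-j$, and let $S,S'$ be $P$-spheres.
\begin{itemize}
\item[(i)] The function $Q(x-y)$ on $S\times S'$ has rank at least $n-1$ wherever $(P,x,y)$ is nondegenerate.
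\item[(ii)] Let $\mu$ and $\nu$ be $a$- and $b$-Frostman measures on $S$ and $S'$, with $a+b>n+1$. Then the pairs for which $(P,x,y)$ is nondegenerate form a dense, relatively open subset of $\supp\mu\times\supp\nu$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $H$ be the span of the differences of the points of $(P,x,y)$. It has dimension $j+1$, and $Q$ is nondegenerate on $H$, hence on $H^\perp$. The tangent space $T_xS$ is the orthogonal complement of the vectors $x-p_l$. So, for $\phi=Q(x-y)$, the kernel of $d_x\phi$ on $T_xS$ is $H^\perp$, which has dimension $n-1$. The same holds for $y$. Finally, $\partial_x\partial_y\phi=-2\langle\cdot,\cdot\rangle$.

(ii) Openness is clear. Suppose that all pairs in $A\times A'$ are degenerate, where $A$ and $A'$ are nonempty relatively open subsets of the supports.

Let $j\ge1$. Let $V$ be the span of the $p_l-p_0$ and $W=V^\perp$, so that $\R^d=V\oplus W$ and $\dim W=n+1$. Let $w$ and $w'$ be the $W$-components of $x-p_0$ and $y-p_0$. On $S\times S'$ the $V$-components are constant, and so are $Q(w)$ and $Q(w')$. Degeneracy means $\langle w,w'\rangle^2=Q(w)Q(w')$. After shrinking $A$ and $A'$, the continuous function $\langle w,w'\rangle$ is therefore constant on $A\times A'$. It follows that $A-A$ and $A'-A'$ span mutually orthogonal subspaces of the nondegenerate space $W$. Hence $a+b\le n+1$, a contradiction.

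If $j=0$, then $Q(x-y)=0$ on $A\times A'$. Again $A-A\perp A'-A'$, which gives the contradiction $a+b\le d$.
\end{proof}

\subsection{Step 2:} Fix a smooth function $\psi$ supported in $[-2,2]$ with $0\le\psi\le1$, $\int\psi=1$ and $\psi\ge\frac14$ on $[-1,1]$. Put $\psi_\delta(u)=\delta^{-1}\psi(u/\delta)$.

\begin{lem}\label{lem:slice}
Suppose that $\phi$ has rank at least $\rho$ at $(x^*,y^*)\in\R^m\times\R^n$. Then there are balls $X$ and $Y$ centered at $x^*$ and $y^*$ with the following property. Let $\mu$ and $\nu$ be $a$- and $b$-Frostman measures supported in $X$ and $Y$, and suppose that
\begin{equation}\label{eq:kappa}
0<\kappa\le\min\{1,\ \rho-(m-a)-(n-b)\}.
\end{equation}
For dyadic $\delta\le1$ put
\[
F_\delta(x,t)=\int\psi_\delta(\phi(x,y)-t)\df\nu(y),\qquad F(x,t)=\liminf_{\delta\to0}F_\delta(x,t).
\]
Then the following hold for every $t\in\R$.
\begin{itemize}
\item[(i)] $\|F_{\delta/2}(\cdot,t)-F_\delta(\cdot,t)\|_{L^2(\mu)}\le C\delta^{\kappa/2}$, with $C$ independent of $\delta,t,\mu,\nu$.
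\item[(ii)] For $\mu$-almost every $x$ with $F(x,t)>0$,
\[
\dimH\{y\in\supp\nu:\ \phi(x,y)=t\}\ge b-1.
\]
\end{itemize}
\end{lem}

We prove Lemma \ref{lem:slice} in Sections \ref{sec:L2} and \ref{sec:slice}. It is used through the next lemma, in which $A(x,t)=\{y\in A:Q(y-x)=t\}$.

\begin{lem}\label{lem:radii}
Let $P$ be a nondegenerate $j$-tuple and $n=d-j$. Let $A_0,\dots,A_\ell$ be compact sets, each contained in a $P$-sphere. For $1\le i\le\ell$, let $b_i<\dimH(A_i)$ satisfy $\dimH(A_0)+b_i>n+1$. Then there is a nonempty open set $U\subset\R^\ell$ such that for every $\vec t\in U$ some $x\in A_0$ satisfies
\begin{equation}\label{eq:good}
A_i(x,t_i)\text{ lies in a $(P,x)$-sphere and }\dimH A_i(x,t_i)\ge b_i-1
\end{equation}
for all $1\le i\le \ell$. If $j=0$ and $\dimH(A_0)+b_i>d+2$ for all $i$, then $U$ can be chosen so that one point $x\in A_0$ works for all $\vec t\in U$.
\end{lem}

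\begin{proof}
Choose $a<\dimH(A_0)$ so that the assumed inequalities still hold with $a$ in place of $\dimH(A_0)$. Take an $a$-Frostman measure $\mu$ on $A_0$ and $b_i$-Frostman measures $\nu_i$ on $A_i$. By Lemma \ref{lem:nondeg}(ii), for each $i$ the points of $\supp\mu$ that have a nondegenerate partner in $\supp\nu_i$ form a dense, relatively open set. So there are $x^*\in\supp\mu$ and $y_i^*\in\supp\nu_i$ with every $(P,x^*,y_i^*)$ nondegenerate.

Restrict the measures to small neighborhoods of these points. Then $(P,x,y)$ is nondegenerate on each $\supp\mu\times\supp\nu_i$. By Lemma \ref{lem:nondeg}(i), we may apply Lemma \ref{lem:slice} to $Q(x-y)$ in local coordinates, with $m=n$ and $\rho=n-1$, after multiplying the measures by constants. Indeed,
\[
\rho-(n-a)-(n-b_i)=a+b_i-n-1>0 .
\]
Let $F^i_\delta$ and $F^i$ be the functions associated with $\nu_i$.

By Lemma \ref{lem:slice}(i), $F_\delta^i(\cdot,t)\to F^i(\cdot,t)$ in $L^2(\mu)$, uniformly in $t$. Hence $t\mapsto F^i(\cdot,t)$ is continuous into $L^2(\mu)$, and
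\[
g(\vec t\,)=\int\min_{1\le i\le\ell}F^i(x,t_i)\df\mu(x)
\]
is continuous. All the $F^i_\delta$ vanish for $t$ outside a bounded interval, so they also converge in $L^1(\mu\times\mathrm dt)$. Since $\int F_\delta^i(x,t)\df t=\|\nu_i\|$, we get $\int F^i(x,t)\df t=\|\nu_i\|>0$ for $\mu$-almost every $x$. By Fubini's theorem $\int g>0$. So $U=\{g>0\}$ is open and nonempty. If $\vec t\in U$, then all the $F^i(x,t_i)$ are positive on a set of positive $\mu$-measure, and Lemma \ref{lem:slice}(ii) gives \eqref{eq:good}.

We turn to the last assertion. Fix $i$ and drop it from the notation. Consider
\[
\Phi((x,t),y)=Q(x-y)-t\qquad\text{on }\R^{d+1}\times\R^d .
\]
The kernel of $d_{(x,t)}\Phi$ projects isomorphically onto the $x$-space, so $\Phi$ has rank at least $d-1$ when $x\ne y$. Moreover,
\[
(d-1)-(d+1-a)-(d-b)=a+b-d-2>0 .
\]
Apply Lemma \ref{lem:slice} to $\Phi$ at $((x^*,t^*),y^*)$, where $t^*=Q(x^*-y^*)$, obtaining balls $X$ and $Y$. Choose a short closed interval $I$ centered at $t^*$. Restrict $\mu$ and $\nu$ further so that $\supp\mu\times I\subset X$, $\supp\nu\subset Y$, and $Q(x-y)$ lies in the interior of $I$ on the supports.

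For every Borel function $\tau$ with values in $I$, the image of $\mu$ under $x\mapsto(x,\tau(x))$ is an $a$-Frostman measure on $X$. Use part (i) of the lemma at level $\Phi=0$, choosing $\tau(x)$ among the rationals so as to nearly maximize $|F_{\delta/2}(x,\cdot)-F_\delta(x,\cdot)|$. This gives
\[
\Big\|\sup_{t\in I}|F_{\delta/2}(\cdot,t)-F_\delta(\cdot,t)|\Big\|_{L^2(\mu)}\lesssim\delta^{\kappa/2}
\]
for some $\kappa>0$. So for $\mu$-almost every $x$, the function $F(x,\cdot)$ is continuous on $I$ and has integral $\|\nu\|$ there. It is therefore positive on an open interval $U_x\subset I$.

Let $N=\supp\nu$ and
\[
\mathcal B=\{(x,t)\in\supp\mu\times I:\ F(x,t)>0,\ \dimH N(x,t)<b-1\}.
\]
By compactness, the Hausdorff content $\mathcal H^s_\infty(N(x,t))$ is upper semicontinuous in $(x,t)$ for each $s>0$. Hence $\mathcal B$ is Borel. Suppose that its projection to the $x$-space has positive $\mu$-measure. The Jankov--von Neumann theorem \cite[Theorem 18.1]{Kechris} gives a universally measurable function $\tau$ on that projection whose graph lies in $\mathcal B$. Restrict $\mu$ to a Borel subset of positive measure on which $\tau$ is Borel. Its image on the graph contradicts Lemma \ref{lem:slice}(ii).

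Thus, for almost every $x$, \eqref{eq:good} holds for all $t_i\in U_x$. Choose $x$ for which this is true for every $i$, and let $U$ be the product of the $\ell$ intervals.
\end{proof}

\subsection{Step 3:} We need the following elementary case of the Kuratowski--Ulam theorem.

\begin{lem}\label{lem:baire}
Let $D\subset\R^\ell\times\R^{\ell'}$ be closed, and let $U\subset\R^\ell$ be open and nonempty. If the fiber of $D$ over every $\vec t\in U$ has nonempty interior, then $D$ has nonempty interior.
\end{lem}

\begin{proof}
As $R$ ranges over the open boxes with rational vertices, the closed sets $\{\vec t:\{\vec t\,\}\times R\subset D\}$ cover $U$. By Baire's theorem one of them has nonempty interior.
\end{proof}

\begin{cla}\label{cla:ind}
Let $P$ be a nondegenerate $j$-tuple and $n=d-j$. Let $A_0,\dots,A_\ell$ be nonempty compact sets, each contained in a $P$-sphere, such that
\[
\dimH(A_i)+\dimH(A_{i'})>n+1+i\qquad(0\le i<i'\le\ell).
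\]
Then $\Delta_Q(A_0,\dots,A_\ell)$ has nonempty interior.
\end{cla}

\begin{proof}
We use induction on $\ell$, for all $P$ at once. For $\ell=0$ the set in question is the one-point space $\R^0$.

Let $\ell\ge1$. For $i\ge1$ choose $b_i<\dimH(A_i)$ so that the hypotheses remain true with $b_i$ in place of $\dimH(A_i)$. Note that $b_i>1$, since $\dimH(A_0)\le n$. Take $U$ from Lemma \ref{lem:radii}. Given $\vec t\in U$, choose $x\in A_0$ satisfying \eqref{eq:good}. For $1\le i<i'\le \ell$ we have
\[
(b_i-1)+(b_{i'}-1)>(n-1)+1+(i-1).
\]
So the induction hypothesis applies to the tuple $(P,x)$ and the sets $A_i(x,t_i)$. It shows that $\Delta_Q(A_1(x,t_1),\dots,A_\ell(x,t_\ell))$ has nonempty interior. This set is contained in the fiber of the compact set $\Delta_Q(A_0,\dots,A_\ell)$ over $\vec t$. Lemma \ref{lem:baire} completes the induction.
\end{proof}

Theorem \ref{thm:general}(i) is the case $j=0$ of the claim.

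For part (ii), let $\mathcal E$ be the set of $x$ for which $D_x=\Delta_Q(\{x\},E_1,\dots,E_k)$ has empty interior. It is Borel, because $\{x:R\subset D_x\}$ is closed for each rational box $R$. If the asserted bound fails, there is a compact set $A_0\subset\mathcal E$ with $\dimH(A_0)+\dimH(E_i)>d+2$ for all $i\geq 1$. Choose $b_i$ slightly below $\dimH(E_i)$. The last assertion of Lemma \ref{lem:radii}, with $A_i=E_i$, gives one point $x\in A_0$ and a nonempty open set $U$ on which \eqref{eq:good} holds.

As in the induction step, Claim \ref{cla:ind} with $P=(x)$ shows that every fiber of $D_x$ over $U$ has nonempty interior. By Lemma \ref{lem:baire}, so does $D_x$. This contradicts $x\in\mathcal E$. \qed

\section{Proof of Lemma \ref{lem:slice}(i)}\label{sec:L2}

The following is a version of the standard $L^2$ bound for generalized Radon transforms acting on Frostman measures; compare \cite{EIT,GIT1}. We include a proof because we need uniformity in parameters, and because the ball condition will be available only above scale $\delta$.

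\begin{lem}\label{lem:L2}
Let $X\subset\R^m$, $Y\subset\R^n$ and a Euclidean parameter set $Z$ be compact. Let $\phi_\zeta(x,y)$ be smooth in $(x,y,\zeta)$ near $X\times Y\times Z$, with rank at least $\rho$ on $X\times Y$ for each $\zeta\in Z$. Assume \eqref{eq:kappa}. Let $0<\delta\le1$, and let $\mu,\nu$ be measures on $X,Y$ such that
\[
\mu(B(x,u))\le Au^a,\qquad\nu(B(y,u))\le u^b\qquad\text{for all $x,y$ and }\delta\le u\le1 .
\]
Then
\[
\int\Big|\int(\psi_{\delta/2}-\psi_\delta)(\phi_\zeta(x,y))f(y)\df\nu(y)\Big|^2\df\mu(x)\le CA\delta^\kappa\|f\|_{L^2(\nu)}^2,
\]
with $C$ independent of $\zeta,\delta,A,\mu,\nu$ and $f$.
\end{lem}

Lemma \ref{lem:slice}(i) follows by taking $f=1$ and $\phi_t=\phi-t$, since only $t$ in a bounded interval matter.

\begin{proof}
For $\lambda\ge1$ and a measure $\sigma$ on $\R^N$, put $[\sigma]_\lambda=\lambda^N\sup_x\sigma(B(x,\lambda^{-1}))$.

\emph{Oscillatory integrals.} Consider a kernel $e^{2\pi i\lambda\Psi(x,y)}\chi(x,y)$, with $\chi$ smooth and compactly supported. Suppose that the matrix $\partial_x\partial_y\Psi$ has rank at least $R$ on $\supp\chi$. H\"ormander's theorem \cite{Hormander}, \cite[Chapter IX, \S1]{Stein} says that the associated operator has norm $O(\lambda^{-R/2})$ on $L^2$ of Lebesgue measure. It is usually stated for invertible $R\times R$ Hessians; the general case follows by localizing and freezing the remaining variables. The bound is uniform over compact smooth families of phases and is controlled by finitely many derivatives of $\chi$.

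Sobolev's inequality on cubes of side $\lambda^{-1}$ gives
\[
\int|G|^2\df\sigma\lesssim[\sigma]_\lambda\sum_{|\alpha|\le N}\lambda^{-2|\alpha|}\|\partial^\alpha G\|_{L^2(\R^N)}^2 .
\]
Applying $\lambda^{-|\alpha|}\partial^\alpha$ to our kernel gives a kernel of the same type. We use this inequality in $x$, pass to the adjoint, and use it again in $y$. We conclude that the norm from $L^2(\sigma')$ to $L^2(\sigma)$ is
\begin{equation}\label{eq:osc}
O\big(\lambda^{-R/2}[\sigma]_\lambda^{1/2}[\sigma']_\lambda^{1/2}\big).
\end{equation}

\emph{A single frequency.} Write $\phi=\phi_\zeta$, and let $\beta$ be smooth and supported in $\frac12\le|\omega|\le2$. We claim that the operator from $L^2(\nu)$ to $L^2(\mu)$ with kernel $\int e^{2\pi i\omega\phi(x,y)}\beta(\omega/\lambda)\df\omega$ has norm
\begin{equation}\label{eq:single}
O\big(\lambda^{-\rho/2}[\mu]_\lambda^{1/2}[\nu]_\lambda^{1/2}\big),
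\end{equation}
with a constant proportional to a $C^M$ norm of $\beta$, for some fixed $M$.

The rank hypothesis says that
\[
\begin{pmatrix}\phi&\partial_y\phi\\ \partial_x\phi&\partial_x\partial_y\phi\end{pmatrix}
\]
has rank at least $\rho+2$ when its corner entry is replaced by $0$. By compactness, the matrix itself has rank at least $\rho+2$ near $X\times Y$ wherever $|\phi|\le c$, for some $c>0$. Where $|\phi|\ge c/2$ the kernel decays rapidly in $\lambda$, which suffices since $\|\mu\|\lesssim[\mu]_\lambda$ and $\|\nu\|\lesssim[\nu]_\lambda$. So we may insert a smooth cutoff to $|\phi|\le c$.

For every $u\in[1,2]$,
\[
\int e^{2\pi i\omega\phi}\beta(\omega/\lambda)\df\omega=\lambda\int_{-2}^2e^{2\pi i\lambda uw\phi}\,u\beta(uw)\df w .
\]
Regard $uw\phi(x,y)$ as a phase in the variables $(u,x)$ and $(w,y)$. Its mixed Hessian is the matrix above, with some rows multiplied by $u$ and some columns by $w$. Both factors are nonzero on the support of the amplitude. Apply \eqref{eq:osc} with $R=\rho+2$, $\sigma=\mathrm du|_{[1,2]}\times\mu$ and $\sigma'=\mathrm dw|_{[-2,2]}\times\nu$, to functions independent of $w$. Since $[\sigma]_\lambda\lesssim[\mu]_\lambda$ and $[\sigma']_\lambda\lesssim[\nu]_\lambda$, this gives \eqref{eq:single}.

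\emph{Summation.} Let $\eta=\psi_{1/2}-\psi$, so that $\widehat\eta(0)=0$ and
\[
(\psi_{\delta/2}-\psi_\delta)(\phi)=\int e^{2\pi i\omega\phi}\,\widehat\eta(\delta\omega)\df\omega .
\]
Decompose this integral smoothly into dyadic ranges. The range $|\omega|\lesssim1$ has kernel $O(\delta)$ and norm $O(A^{1/2}\delta)$. On the range $|\omega|\sim\lambda$, the function $\beta$ in \eqref{eq:single} has $C^M$ norm $O(\min\{\delta\lambda,(\delta\lambda)^{-m-n}\})$. The ball conditions give
\[
\lambda^{-\rho}[\mu]_\lambda[\nu]_\lambda\le
\begin{cases}A\lambda^{-\kappa},&\lambda\le\delta^{-1},\\ A(\delta\lambda)^{m+n}\delta^\kappa,&\lambda>\delta^{-1}.\end{cases}
\]
Since $\kappa\le1$, the norms sum to $O(A^{1/2}\delta^{\kappa/2})$.
\end{proof}

\section{Proof of Lemma \ref{lem:slice}(ii)}\label{sec:slice}

We control the slices of $\nu$ and of $\mu$ together. If a slice of $\nu$ is too concentrated in a ball, we magnify that ball and apply Lemma \ref{lem:L2}. The Frostman constant of $\mu$ after magnification is governed by the concentration of the slices of $\mu$. By working with the larger of the two concentrations, we close the estimate with a power gain.

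Note that \eqref{eq:kappa} forces $a,b>1$, because $a\le m$, $b\le n$ and $\rho\le\min\{m,n\}-1$.

\subsection{Rescaling:} Put $t^*=\phi(x^*,y^*)$. We may assume $\partial_{x_m}\phi(x^*,y^*)\ne0$, and we write $x=(x',x_m)$. For $z$ near $y^*$, let $h(\cdot,\cdot,z)$ be the local inverse of $x\mapsto(x',\phi(x,z))$. For $\zeta=(z,t,r)$ near $(y^*,t^*,0)$ define
\[
\widetilde\phi_\zeta((x',p),v)=p+\int_0^1v\cdot\nabla_y\phi\big(h(x',t+rp,z),\,z+srv\big)\df s .
\]
This is smooth in all variables, including at $r=0$. For $r>0$ put
\[
\Pi(x)=\Big(x',\frac{\phi(x,z)-t}{r}\Big).
\]
Then
\begin{equation}\label{eq:rescale}
\widetilde\phi_\zeta\Big(\Pi(x),\frac{y-z}r\Big)=\frac{\phi(x,y)-t}{r}.
\end{equation}

At $r=0$ we have $\widetilde\phi_\zeta=p+v\cdot\nabla_y\phi(h(x',t,z),z)$. The kernel of its differential in $v$ is $\ker d_y\phi$. The kernel of its differential in $(x',p)$ is parametrized by the $x'$-component $\dot x'$. Its mixed Hessian is $\partial_x\partial_y\phi(\partial_{x'}h\,\dot x',\dot v)$, and $\partial_{x'}h$ maps onto $\ker d_x\phi$. So $\widetilde\phi_\zeta$ has rank at least $\rho$ at $r=0$, for all $p$ and $v$.

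Let $C_0$ be an upper bound for $1+|\nabla_y\phi|$ near $(x^*,y^*)$. By compactness there is a dyadic $r_0\le1$ such that $\widetilde\phi_\zeta$ has rank at least $\rho$ whenever
\[
|p|\le C_0,\qquad|v|\le2,\qquad|x'-(x^*)'|,\ |z-y^*|,\ |t-t^*|,\ |r|\le r_0 .
\]
Lemma \ref{lem:L2} applies to this family with a uniform constant. Make the same construction with $x$ and $y$ interchanged, and take $r_0$ small enough for both.

Now choose the balls $X,Y$ to have diameter at most $r_0$. Choose them so small that both constructions are valid on $X\times Y$, that $\phi$ has rank at least $\rho$ there, and that $|\phi-t^*|\le r_0$ there. Fix $t$. If $t\notin\phi(X\times Y)$ then $F(\cdot,t)=0$ on $X$, so we may assume $|t-t^*|\le r_0$.

\subsection{Concentration of the slices:} For $(x,y)\in X\times Y$ and $r,\delta>0$ let
\begin{align*}
M_\nu(x,y;r,\delta)&=\frac{\nu\{\bar y\in B(y,r):|\phi(x,\bar y)-t|\le\delta\}}{\delta\,r^{b-1}},\\
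M_\mu(x,y;r,\delta)&=\frac{\mu\{\bar x\in B(x,r):|\phi(\bar x,y)-t|\le\delta\}}{\delta\,r^{a-1}}.
\end{align*}
Both quantities are at most $r/\delta$, and both are nonincreasing in $r$ for $r\ge r_0$.

Fix a dyadic $\ve\le\frac12$. Let $K_\ve(x,y)$ be the supremum of $\max\{M_\mu,M_\nu\}$ over all dyadic $r$ and all dyadic $\delta\ge\ve$. It is finite. Rounding up to dyadic numbers shows that $M_\mu,M_\nu\lesssim K_\ve$ for all real $r>0$ and $\delta\ge\ve$. Let $\Gamma_\ve$ be the restriction of $\ve^{-1}\mu\times\nu$ to $\{|\phi-t|\le\ve\}$.

\begin{cla}\label{cla:weak}
For $L\ge2^{b+4}$ we have $\Gamma_\ve\{K_\ve>L\}\lesssim L^{-\kappa}\log(1/\ve)$.
\end{cla}

\begin{proof}
By summing a geometric series, it is enough to bound $\Gamma_\ve\{L<K_\ve\le2L\}$. At a point of this set, $M_\mu$ or $M_\nu$ exceeds $L$ for some dyadic $r\in(\ve,r_0]$ and some dyadic $\delta\ge\ve$. There are $O(\log(1/\ve))$ such $r$, and the hypotheses are symmetric in $\mu$ and $\nu$. So we fix $r$ and let $G$ be the set of $(x,y)\in X\times Y$ such that
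\[
|\phi(x,y)-t|\le\ve,\qquad K_\ve(x,y)\le2L,\qquad M_\nu(x,y;r,\delta)>L
\]
for some dyadic $\delta\ge\ve$. It suffices to show $\Gamma_\ve(G)\lesssim L^{-\kappa}$.

Let $z$ range over a maximal $r$-separated subset of $Y$, and put
\[
G_z=\big\{x\in X:\ \nu\{y\in B(z,r):(x,y)\in G\}>0\big\}.
\]
Every $x\in G_z$ has a \emph{partner}, meaning a point $y\in B(z,r)$ with $(x,y)\in G$. We have $B(z,r)\subset B(y,2r)$ and $M_\nu(x,y;2r,\ve)\le2L$. Therefore
\begin{equation}\label{eq:G}
\Gamma_\ve(G)\lesssim Lr^{b-1}\sum_z\mu(G_z).
\end{equation}

Fix $z$ and let $\zeta=(z,t,r)$. Let $\widetilde\mu$ be the image of $r^{-1}\mu|_{G_z}$ under $\Pi$. Let $\widetilde\nu$ be the image of $r^{-b}\nu|_{B(z,2r)}$ under $y\mapsto(y-z)/r$. Then $\widetilde\nu$ is supported in $B(0,2)$ and gives mass at most $u^b$ to every ball of radius $u$. The existence of a partner gives $|\phi(x,z)-t|\le C_0r$ on $G_z$, so $\widetilde\mu$ is supported in $\{|p|\le C_0\}$. We claim that
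\begin{equation}\label{eq:frost}
\widetilde\mu(B(\xi,u))\lesssim Lu^a\qquad\text{for all $\xi$ and }\ \ve/r\le u\le1 .
\end{equation}

To see this, fix $x\in G_z$ with $\Pi(x)\in B(\xi,u)$, and let $y$ be a partner of $x$. Suppose that $\bar x\in X$ and $\Pi(\bar x)\in B(\xi,u)$. Then $|\bar x'-x'|\le2u$ and $|\phi(\bar x,z)-\phi(x,z)|\le2ru$. Since $h$ is Lipschitz, $|\bar x-x|\lesssim u$. The boundedness of $\partial_x\partial_y\phi$ gives
\[
|\phi(\bar x,y)-t|\le|\phi(x,y)-t|+|\phi(\bar x,z)-\phi(x,z)|+O(|\bar x-x||y-z|)\lesssim ru .
\]
So for a constant $C\geq 1$, all such $\bar x$ are counted by $M_\mu(x,y;Cu,Cru)$. This quantity is $O(L)$, because $Cru\geq\ve$ and $K_\ve(x,y)\le2L$. The set of such $\bar x$ thus has $\mu$-measure $O(Lru^a)$, which proves \eqref{eq:frost}.

For dyadic $\theta$ put $\widetilde F_\theta(\xi)=\int\psi_\theta(\widetilde\phi_\zeta(\xi,v))\df\widetilde\nu(v)$. Trivially $\widetilde F_\theta\le2^b/\theta$. Let $\theta_0\le 1$ be the dyadic number with $2^{b+3}\le L\theta_0<2^{b+4}$. Then $\widetilde F_\theta\le L/8$ for all $\theta\ge\theta_0$.

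On the other hand, let $x\in G_z$ have partner $y$. Since $B(y,r)\subset B(z,2r)$, \eqref{eq:rescale} gives
\[
\widetilde F_{\delta/r}(\Pi(x))\ge\tfrac14M_\nu(x,y;r,\delta)>L/4
\]
for some dyadic $\delta\ge\ve$. Hence
\[
\sum_{\ve/r<\theta\le\theta_0}|\widetilde F_{\theta/2}-\widetilde F_\theta|\ge L/8\qquad\text{on }\Pi(G_z).
\]
Take the $L^2(\widetilde\mu)$ norm. Apply Lemma \ref{lem:L2} to each term with $f=1$ and, by \eqref{eq:frost}, with $A\lesssim L$. This yields
\[
L^2\|\widetilde\mu\|\lesssim L\,\theta_0^{\kappa}\,\|\widetilde\nu\|,\qquad\text{that is,}\qquad\mu(G_z)\lesssim L^{-1-\kappa}r^{1-b}\nu(B(z,2r)).
\]
Insert this into \eqref{eq:G}. The balls $B(z,2r)$ have bounded overlap, so $\Gamma_\ve(G)\lesssim L^{-\kappa}$.
\end{proof}

\subsection{Passing to the limit:} For dyadic $\delta\leq 1$ let $\nu_x^\delta=\psi_\delta(\phi(x,\cdot)-t)\,\nu$. Apply Lemma \ref{lem:L2} to a countable dense subset of $C(Y)$ containing the constant $1$. It shows that for $\mu$-almost every $x$ the measures $\nu_x^\delta$ converge weakly to a measure $\nu_x$. This measure has mass $F(x,t)$ and is supported in $\{y\in\supp\nu:\phi(x,y)=t\}$. The same lemma gives
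\begin{equation}\label{eq:rate}
\int|\nu_x(f)-\nu_x^\delta(f)|\df\mu(x)\lesssim\delta^{\kappa/2}\|f\|_\infty\qquad(f\in C(Y)).
\end{equation}

Fix $0<\gamma<b-1$. For each small dyadic $r$, take a continuous partition of unity $\{\chi_{r,z}\}$ on $Y$, where $z$ ranges over a maximal $r$-separated subset of $Y$ and $\supp\chi_{r,z}\subset B(z,2r)$. Put
\[
e_r(x)=\sum_z\big(\nu_x(\chi_{r,z})-r^{b-1-\gamma}\big)_+ .
\]
Choose a dyadic $\delta\sim r^{2(n+1)/\kappa}$ and let $\ve=2\delta$. The sum has $O(r^{-n})$ terms. So by \eqref{eq:rate}, replacing $\nu_x$ with $\nu_x^\delta$ changes $\int e_r\df\mu$ by $O(r)$.

We have $\psi_\delta\le2\ve^{-1}\mathbf 1_{[-\ve,\ve]}$. Thus if $\nu_x^\delta(\chi_{r,z})>r^{b-1-\gamma}$, then $M_\nu(x,y;4r,\ve)>cr^{-\gamma}$ for all $y\in\supp\chi_{r,z}$, where $c>0$ is a constant. By Claim \ref{cla:weak},
\[
\int e_r\df\mu\lesssim r+\Gamma_\ve\{K_\ve>cr^{-\gamma}\}\lesssim r+r^{\gamma\kappa}\log(1/r).
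\]
Hence $\sum_re_r(x)<\infty$ for $\mu$-almost every $x$.

Fix such an $x$ with $F(x,t)>0$. Call $(r,z)$ \emph{heavy} if $\nu_x(\chi_{r,z})>2r^{b-1-\gamma}$. For each $r$, the heavy terms $\nu_x(\chi_{r,z})$ add up to at most $2e_r(x)$. So for $r_1$ small enough the measure
\[
\nu'=\Big(1-\sum_{\substack{(r,z)\text{ heavy}\\ r\le r_1}}\chi_{r,z}\Big)_+\nu_x
\]
is nonzero. For each dyadic $r\le r_1$, its density is at most the sum of those $\chi_{r,z}$ that are not heavy. A ball of radius $r$ meets $O(1)$ of their supports, and therefore has $\nu'$-measure $O(r^{b-1-\gamma})$. By the mass distribution principle, the slice has dimension at least $b-1-\gamma$. Letting $\gamma\to0$ along a sequence finishes the proof. \qed

\section{Proof of Proposition \ref{prop:sharp}}\label{sec:sharp}

We use the following theorem of M\'ath\'e \cite{Mathe}. Given countably many nonzero polynomials in tuples of points of $\R^n$, with rational coefficients and maximal degree $D$, there is a compact set in $\R^n$ of dimension $n/D$ such that none of the polynomials vanishes at a tuple of distinct points of the set. We combine it with isotropic subspaces, a familiar source of examples over finite fields; see \cite{PSX}.

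The vector $(Q(x_i-x_j))_{i<j}$ and the Gram matrix $G=(\langle x_i-x_0,x_j-x_0\rangle)_{1\le i,j\le k}$ are related by a linear isomorphism, so we may work with Gram matrices. If $\iota\le\min\{p,q\}$, then $\R^d$ contains an orthogonal direct sum $I\oplus W$ such that $Q$ vanishes on $I$, $\dim I=\iota$, and $Q|_W$ is nondegenerate of signature $(p-\iota,q-\iota)$. The Gram matrix of a simplex in $I\oplus W$ equals that of its projection to $W$. In (a) and (b), $E$ is the product of a cube in $I$ and a compact set $A\subset W$, so $\dimH(E)=\iota+\dimH(A)$.

\smallskip
(a) If $d-k$ is odd, take $\iota=\frac{d-k+1}2$, so that $\dim W=k-1$. Let $A$ be a cube in $W$. Then $\dimH(E)=\frac{d+k-1}2$ and every Gram matrix is singular.

If $d-k$ is even, take $\iota=\frac{d-k}2$. Identify $W$ with $\R^k$ so that $Q|_W$ has a diagonal matrix $J$ with entries $\pm1$. By M\'ath\'e's theorem there is a compact set $B\subset\R$ of dimension $\frac12$ such that
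\[
uG^{-1}u^{T}\ne J_{11},\qquad u=(b_1-b_0,\dots,b_k-b_0),
\]
for all $b_0,\dots,b_k\in B$ and all invertible rational symmetric matrices $G$. To allow repetitions among the $b_i$, we include the polynomials obtained by identifying variables. These are nonzero because their constant term is $-J_{11}$.

Let $A=B\times[0,1]^{k-1}$. It has dimension $k-\frac12$, so $\dimH(E)=\frac{d+k-1}2$. Let $M$ be the matrix whose columns are the edge vectors $x_i-x_0$ of a simplex in $A$. If $G=M^TJM$ is invertible, then $MG^{-1}M^T=J$. The $(1,1)$ entry of this identity shows that $G$ is not rational. Hence a dense set of Gram matrices is omitted.

\smallskip
(b) Take $\iota=q=\frac{d-2}2$ and identify $W$ with the Euclidean plane $\mathbb C$. Apply M\'ath\'e's theorem to the linear polynomials $\operatorname{Re}(z_2-z_0-\zeta(z_1-z_0))$, $\zeta\in\mathbb Q+i\mathbb Q$. We obtain a compact set $A\subset\mathbb C$ of dimension $2$ containing no triangle similar to $(0,1,\zeta)$ for any nonreal $\zeta\in\mathbb Q+i\mathbb Q$; compare \cite{Maga}. The Gram matrices of such triangles are dense among the positive semidefinite matrices, and all Gram matrices arising from $E$ are positive semidefinite. Finally, $\dimH(E)=\frac{d+2}2$.

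\smallskip
(c) Let $h=\lfloor k/2\rfloor\ge2$. Write $\R^d=\R^{h-2}\times\R^{d_1}\times\R^{d_2}$ with $|d_1-d_2|\le1$, and put
\[
V=\R^{h-2}\times\R^{d_1}\times\{0\},\qquad V'=\R^{h-2}\times\{0\}\times\R^{d_2}.
\]
Both subspaces have dimension at least $\frac{d+h-3}2\ge\frac d2+\frac{k-7}4$. Let $E_1,\dots,E_h$ be the unit ball of $V$, and let $E_{h+1},\dots,E_k$ be the unit ball of $V'$.

For $x_1,\dots,x_h\in V$ and $y_1,\dots,y_h\in V'$, consider the $(h-1)\times(h-1)$ matrix with entries
\[
2(x_i-x_1)\cdot(y_j-y_1)=|x_i-y_1|^2+|x_1-y_j|^2-|x_i-y_j|^2-|x_1-y_1|^2,
\]
where $2\le i,j\le h$. It has rank at most $h-2$. Its entries are linearly independent linear functions of the squared distances. So its determinant is a nonzero polynomial that vanishes on $\Delta_Q(E_0,\dots,E_k)$. \qed

\begin{thebibliography}{99}

\bibitem{BFOP} T. Borges, B. Foster, Y. Ou and E. Palsson, \emph{Nonempty interior of pinned distance and tree sets}, Adv. Math. (2026).

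\bibitem{BOP} T. Borges, Y. Ou and M. Pasquariello, \emph{From weighted paraboloid restriction to $k$-stars and distance graphs}, preprint (2026).

\bibitem{EHI} M. B. Erdo\u{g}an, D. Hart and A. Iosevich, \emph{Multiparameter projection theorems with applications to sums-products and finite point configurations in the Euclidean setting}, in Recent Advances in Harmonic Analysis and Applications, Springer, 2013.

\bibitem{EIT} S. Eswarathasan, A. Iosevich and K. Taylor, \emph{Fourier integral operators, fractal sets, and the regular value theorem}, Adv. Math. 228 (2011).

\bibitem{Falconer} K. J. Falconer, \emph{On the Hausdorff dimensions of distance sets}, Mathematika 32 (1985), 206--212.

\bibitem{GILP} A. Greenleaf, A. Iosevich, B. Liu and E. Palsson, \emph{A group-theoretic viewpoint on Erd\H{o}s--Falconer problems and the Mattila integral}, Rev. Mat. Iberoam. 31 (2015).

\bibitem{GIT1} A. Greenleaf, A. Iosevich and K. Taylor, \emph{Configuration sets with nonempty interior}, J. Geom. Anal. 31 (2021).

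\bibitem{GIT3} A. Greenleaf, A. Iosevich and K. Taylor, \emph{Nonempty interior of configuration sets via microlocal partition optimization}, Math. Z. 306 (2024).

\bibitem{GPPP} A. Greenleaf, E. A. Palsson, M.-Q. Pham and G. Psaromiligkos, \emph{Pinned configuration sets and slicing theorems via Fourier integral operators}, arXiv:2610.32088.

\bibitem{Hormander} L. H\"ormander, \emph{Oscillatory integrals and multipliers on $FL^p$}, Ark. Mat. 11 (1973), 1--11.

\bibitem{IL} A. Iosevich and B. Liu, \emph{Pinned distance problem, slicing measures, and local smoothing estimates}, Trans. Amer. Math. Soc. 371 (2019).

\bibitem{IM} A. Iosevich and \'A. Magyar, \emph{Simplices in thin subsets of Euclidean spaces}, Anal. PDE 16 (2023), 1485--1496.

\bibitem{IPPS} A. Iosevich, M.-Q. Pham, T. Pham and C.-Y. Shen, \emph{Pinned simplices and connections to product of sets on paraboloids}, Indiana Univ. Math. J. 74 (2025), 647--668.

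\bibitem{Kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{KS} M. Krivelevich and B. Sudakov, \emph{Pseudo-random graphs}, in More Sets, Graphs and Numbers, Springer, 2006.

\bibitem{Maga} P. Maga, \emph{Full dimensional sets without given patterns}, Real Anal. Exchange 36 (2010/11).

\bibitem{Marstrand} J. M. Marstrand, \emph{Some fundamental geometrical properties of plane sets of fractional dimensions}, Proc. London Math. Soc. (3) 4 (1954), 257--302.

\bibitem{Mathe} A. M\'ath\'e, \emph{Sets of large dimension not containing polynomial configurations}, Adv. Math. 316 (2017), 691--709.

\bibitem{Mattila} P. Mattila, \emph{Fourier Analysis and Hausdorff Dimension}, Cambridge University Press, 2015.

\bibitem{MS} P. Mattila and P. Sj\"olin, \emph{Regularity of distance measures and sets}, Math. Nachr. 204 (1999), 157--162.

\bibitem{OpenAI} OpenAI, \emph{The Falconer distance conjecture in all dimensions}, preprint (2026).

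\bibitem{Orponen} T. Orponen, \emph{Slicing sets and measures, and the dimension of exceptional parameters}, J. Geom. Anal. 24 (2014).

\bibitem{PR1} E. A. Palsson and F. Romero Acosta, \emph{A Mattila--Sj\"olin theorem for triangles}, J. Funct. Anal. 284 (2023).

\bibitem{PR2} E. A. Palsson and F. Romero Acosta, \emph{A Mattila--Sj\"olin theorem for simplices in low dimensions}, arXiv:2208.07198.

\bibitem{PS} Y. Peres and W. Schlag, \emph{Smoothness of projections, Bernoulli convolutions, and the dimension of exceptions}, Duke Math. J. 102 (2000), 193--251.

\bibitem{PSX} T. Pham, C.-Y. Shen and B. Xue, \emph{Distribution of simplices in the discrete and continuous settings}, arXiv:2608.01274.

\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\end{thebibliography}

\end{document}
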